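\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=3cm,top=2cm,right=3cm,bottom=2cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cMbar}{\overline{\cM}}
\newcommand{\frakh}{\mathfrak{h}}
\newcommand{\fraks}{\mathfrak{s}}
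\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Fourier interpolation with derivatives in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cohn, Kumar, Miller, Radchenko and Viazovska proved that a radial Schwartz function in dimension $8$ or $24$ can be recovered from the values and first derivatives of the function and its Fourier transform at the radii $\sqrt{2n}$. We prove the sharp form of this theorem in every dimension $d$: the radii with $n\geq n_0$ suffice if and only if $d\geq 16n_0-8$. More generally, we determine the dimensions of the kernel and cokernel of the sampling map whenever the squared radii run through two arithmetic progressions of difference $2$ with arbitrary nonnegative initial terms. We also obtain, in every dimension, a formula of critical density that involves third derivatives. The proofs identify these kernels and cokernels with the cohomology of vector bundles of rank three and six on the modular orbifold.
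\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Formulae that rebuild a function from discrete samples of the function and of its Fourier transform are a recent addition to harmonic analysis. The first was found by Radchenko and Viazovska \cite{RV}, who sample even Schwartz functions on the line at the points $\sqrt n$, and it was extended to all dimensions in \cite{BRS}, \cite{Stoller}. The second, which underlies the universal optimality of the $E_8$ and Leech lattices, is due to Cohn, Kumar, Miller, Radchenko and Viazovska \cite{CKMRV}. It says that for $(d,n_0)=(8,1)$ and $(24,2)$, a radial Schwartz function $f$ on $\RR^d$ is determined by the values and first derivatives of $f$ and $\widehat f$ at the radii $\sqrt{2n}$, $n\geq n_0$, and that these data can be any rapidly decreasing sequences. The proof uses explicit kernels built for those two dimensions. The problem of finding such formulae in other dimensions, and with more derivatives, is raised in \cite{CKMRV}, \S 7.

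This paper solves the problem for first derivatives. We show that the data at the radii $\sqrt{2n}$, $n\geq n_0$, determine $f$ if and only if
\[
 d\geq 16n_0-8,
\]
and that they are then subject to exactly $\lfloor d/4\rfloor+2-4n_0$ linear relations (Theorem \ref{t:main}). Thus $8$ and $24$ are the smallest dimensions in which the two theorems of \cite{CKMRV} can hold. Having all dimensions available also lets us drop the hypothesis that $f$ is radial (Corollary \ref{c:spheres}).

Nothing in the proof requires the squared radii to be integers. For arbitrary real numbers $a,b\geq 0$ we sample at the radii $\sqrt{2(n+a)}$ and $\sqrt{2(n+b)}$, taking a derivative wherever two radii coincide. Theorem \ref{t:symmetric} gives the dimensions of the kernel and cokernel of this sampling map on both eigenspaces of the Fourier transform, for all $a$, $b$ and $d$. The formulae of \cite{RV} and \cite{CKMRV} thereby become members of one two-parameter family. The sampling may also be shared unequally between $f$ and $\widehat f$. For instance, in every dimension $f$ is recovered from its derivatives of order at most three at the radii $\sqrt{2n}$, together with the values alone of $\widehat f$ at these radii, and only finitely many of the data are redundant (Theorem \ref{t:third}).

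In Section \ref{s:reps} we attach to each of these sampling problems a representation of $\PSL_2(\ZZ)$ of dimension three or six. For the nodes $\sqrt{2n}$ with first derivatives, the representation and the ideal of the group algebra that defines it come from \cite{CKMRV}. Sections \ref{s:cohomology} and \ref{s:index} express the kernel and cokernel of the sampling map as cohomology of an associated vector bundle. That Fourier interpolation amounts to the vanishing of a first cohomology group was observed by Gerbelli-Gauthier and Venkatesh \cite{GV} for the formula of \cite{RV}, and our comparison theorem is a vector valued form of Knopp's theorem on Eichler cohomology \cite{Knopp}. In Section \ref{s:splitting} we control the splitting of the bundle into line bundles. There we use results of Meier \cite{Meier} and Candelori and Franc \cite{CF}, and the argument of the no-gap lemma of Franc and Mason \cite{FM}. No kernel has to be written down. Section \ref{s:examples} contains examples.

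Double nodes in other dimensions have been studied before. Feigenbaum, Grabner and Hardin \cite{FGH} construct Fourier eigenfunctions with double zeros at almost all of the radii $\sqrt{2n}$ when $4$ divides $d$. Hartman, Maz\'a\v c and Rastelli \cite{HMR}, using the functionals of Maz\'a\v c and Paulos \cite{MP}, construct eigenfunctions adapted to double nodes in every dimension, with squared radii shifted by $d/8$. As for nodes that are not square roots of integers, Ramos and Sousa \cite{RS} treat small decaying perturbations of the known formulae. Kulikov, Nazarov and Sodin \cite{KNS} treat general nodes on the line whose density is strictly above or below the critical one. All the nodes in the present paper have exactly critical density.

We do not settle the symmetric problem for higher derivatives, in which both $f$ and $\widehat f$ are sampled with multiplicity $k\geq 3$ at the radii $\sqrt{kn}$. The relevant group is then generated by $\tau\mapsto\tau+2/k$ and $\tau\mapsto -1/\tau$. It is not discrete, and our method does not apply.

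We fix some notation. The dimension $d$ is a positive integer, $e(z)=e^{2\pi iz}$, and $\widehat f(\xi)=\int f(x)e(-x\cdot\xi)\,dx$. \emph{Radial functions are regarded as functions of $t=|x|^2/2$.} Thus $f(n)$ is the value of $f$ at radius $\sqrt{2n}$, and derivatives are taken with respect to $t$. Away from the origin they carry the same information as radial derivatives. The fractional part of a real number $a$ is $\{a\}$. The group $\Gamma=\PSL_2(\ZZ)$ acts on the upper half-plane $\frakh$, and
\[
 T\tau=\tau+1,\qquad S\tau=-1/\tau,\qquad R=ST.
\]
So $\Gamma$ is the free product of $\langle S\rangle\cong\ZZ/2$ and $\langle R\rangle\cong \ZZ/3$, and $T=SR$, $T^{-1}=R^2S$. We write $q=e(\tau)$, $\eta$ for Dedekind's eta function, $E_k$ for the normalized Eisenstein series, and $M_m$ for the space of holomorphic modular forms of level one and weight $m$.

\section{Radial Schwartz functions}
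\label{s:schwartz}

Let $\cS$ be the Fr\'echet space of complex valued radial Schwartz functions on $\RR^d$. For $\eps=\pm1$ let $\cS^\eps$ be the subspace on which $\widehat f=\eps f$, so that $\cS=\cS^+\oplus\cS^-$. By Whitney's theorem on even functions \cite{Whitney}, the variable $t$ identifies $\cS$ with the Schwartz space of the closed half-line $[0,\infty)$.

Let $\ba=(a_1,\ldots,a_k)$ be a tuple of nonnegative real numbers, which we call \emph{shifts}. The \emph{multiplicity} of $t\geq0$ is the number $\mu(t)$ of indices $i$ with $t-a_i\in\ZZ_{\geq0}$, and $t$ is a \emph{node} if $\mu(t)>0$. Put
\[
 \Lambda(\ba)=\{(t,j): t\geq 0,\ j\in\ZZ,\ 0\leq j<\mu(t)\}.
\]
Let $\fraks(\ba)$ be the Fr\'echet space of functions on $\Lambda(\ba)$ that decrease rapidly in $t$, and define $\sigma_\ba\colon\cS\to\fraks(\ba)$ by $\sigma_\ba f=(f^{(j)}(t))_{(t,j)}$.

\begin{dfn}
\label{d:sampling}
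A \emph{sampling map} is a map $\sigma$ of one of the following kinds.
\begin{enumerate}
\item A map of \emph{type $(k,l)$}, where $(k,l)=(2,2)$ or $(4,1)$, is
\[
 \sigma\colon\cS\to\fraks(\ba)\oplus\fraks(\bb),\qquad \sigma f=(\sigma_\ba f,\sigma_\bb\widehat f\,),
\]
where $\ba$ and $\bb$ are tuples of shifts of lengths $k$ and $l$.
\item A \emph{symmetric} map of sign $\eps$ is the restriction of $\sigma_\ba$ to $\cS^\eps$, where $\ba=(a,b)$ has length two.
\end{enumerate}
In each case $\Sigma$ denotes the sum of all the shifts, of which there are four, five or two.
\end{dfn}

We study these maps through their transposes. Put $H(\tau)=(1+|\tau|^2)/\im\tau$. Call a function on $\frakh$ \emph{moderate} if it is $O(H^C)$ for some $C$, and let $\cP$ be the space of moderate holomorphic functions. The dual $\cS^*$ consists of the tempered distributions on $\RR$ supported in $[0,\infty)$. By the Paley--Wiener theorem for such distributions (\cite{Vladimirov}, \S 12), evaluation on the Gaussians $g_\tau(t)=e(t\tau)$ is a bijection $\cS^*\to\cP$. We identify the two spaces in this way.

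Define a right action of $\Gamma$ on functions on $\frakh$ by
\[
 (F|\gamma)(\tau)=\frac{\eta(\tau)^d}{\eta(\gamma\tau)^d}\,F(\gamma\tau).
\]
The factor in front has absolute value $(\im\gamma\tau/\im\tau)^{d/4}$, so the action preserves $\cP$. We have
\[
 (F|S)(\tau)=(\tau/i)^{-d/2}F(-1/\tau),\qquad (F|T)(\tau)=e(-d/24)F(\tau+1).
\]
Since $\widehat{g_\tau}=(\tau/i)^{-d/2}g_{-1/\tau}$, the operator $S$ is the transpose of the Fourier transform. The operator $T$ is the transpose of multiplication by $e(t-d/24)$.

Distinct nodes are uniformly separated, so sums of bump functions show that $\sigma_\ba$ is surjective. Its transpose therefore identifies $\fraks(\ba)^*$ with the space $\cP(\ba)\subseteq\cP$ of series
\begin{equation}
\label{eq:series}
 \sum_{(t,j)\in\Lambda(\ba)}\alpha_{t,j}\,\tau^je(t\tau)
\end{equation}
whose coefficients grow at most polynomially in $t$. Set
\[
 P_\ba(X)=\prod_{i=1}^k\bigl(X-e(a_i-d/24)\bigr).
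\]

\begin{lem}
\label{l:division}
Suppose that all $a_i$ lie in $[0,1)$. Then $F\mapsto F|P_\ba(T)$ maps $\cP$ onto $\cP$, with kernel $\cP(\ba)$.
\end{lem}

\begin{proof}
The periodic function $p(t)=P_\ba(e(t-d/24))$ vanishes at each $t\geq0$ to order exactly $\mu(t)$. If $\sigma_\ba f=0$, then $f/p$ is a Schwartz function by Taylor's formula, the estimates being uniform in the node because $p$ is periodic. Hence
\[
 0\longrightarrow\cS\stackrel{p}{\longrightarrow}\cS\stackrel{\sigma_\ba}{\longrightarrow}\fraks(\ba)\longrightarrow0
\]
is an exact sequence of Fr\'echet spaces. The dual sequence is exact by the open mapping and Hahn--Banach theorems.
\end{proof}

\section{The representation attached to a sampling map}
\label{s:reps}

Let $A=\CC[\Gamma]$. For a sampling map of type $(k,l)$ put $P=P_\ba$ and $Q=P_\bb$. For a symmetric map put $P=Q=P_\ba$ and $k=l=2$. In all cases $P$ and $Q$ have nonzero constant terms, and $kl=4$.

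\begin{dfn}
The \emph{module} $W$ of a sampling map is the right $A$-module with one generator $u$ and the relations
\[
 uP(T)=0,\qquad vQ(T)=0,\qquad\text{where } v=uS.
\]
For a symmetric map of sign $\eps$ we add the relation $v=-\eps u$. We write $W_0$ for the $\CC[T,T^{-1}]$-submodule generated by $u$ and $v$.
\end{dfn}

The module depends on the shifts only modulo $\ZZ$. The next lemma says that its two relations are independent.

\begin{lem}
\label{l:free}
If $z_1,z_2\in A$ and $P(T)z_1=SQ(T)z_2$, then $z_1=z_2=0$.
\end{lem}

\begin{proof}
Let $z$ be the common value. Since $A$ is free over $\CC[T,T^{-1}]$, it is enough to prove that $z=0$. Suppose instead that its support $Z\subseteq\Gamma$ is not empty. As $z$ is a left multiple of $P(T)$, each coset $\langle T\rangle\gamma$ that meets $Z$ contains two elements $T^m\gamma$, $T^{m'}\gamma$ of $Z$ with $m'-m\geq k$. The same holds with $U=STS$ and $l$ in place of $T$ and $k$, because $z=Q(U)Sz_2$.

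Apply $\gamma\in Z$ to the column vector $(\sqrt2,1)$, and call the result $\pm(x,y)$. The ratio $x/y$ is irrational. Choose $\gamma\in Z$ so that $\max(|x|,k|y|/2)$ is as large as possible. Now $T^m$ sends $(x,y)$ to $(x+my,y)$, so some element of $Z$ gives a vector $(x',y)$ with $|x'|>k|y|/2$. The inequality is strict by irrationality. Likewise $U^m$ sends $(x,y)$ to $(x,y-mx)$, so some element of $Z$ gives $(x,y')$ with $k|y'|/2>kl|x|/4=|x|$. One of these two elements contradicts the choice of $\gamma$.
\end{proof}

\begin{prop}
\label{p:ext}
Let $\sigma$ be a sampling map whose shifts lie in $[0,1)$. Then
\[
 \ker\sigma^*\cong\Hom_A(W,\cP),\qquad \coker\sigma^*\cong\Ext^1_A(W,\cP).
\]
The first isomorphism matches a homomorphism $\Phi$ with $(\Phi(u),-\Phi(v))\in\cP(\ba)\oplus\cP(\bb)$, or with $\Phi(u)\in\cP(\ba)$ in the symmetric case.
\end{prop}

\begin{proof}
For type $(k,l)$, Lemma \ref{l:free} gives a free resolution $0\to A^2\to A\to W\to0$. So $\Hom_A(W,\cP)$ and $\Ext^1_A(W,\cP)$ are the kernel and cokernel of
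\[
 \cP\to\cP^2,\qquad F\mapsto\bigl(F|P(T),\,F|SQ(T)\bigr).
\]
Put $X=\cP(\ba)$ and $Y=\cP(\bb)|S$. By Lemma \ref{l:division} this map is the natural map $\cP\to\cP/X\oplus\cP/Y$. Its kernel is $X\cap Y$ and its cokernel is $\cP/(X+Y)$. The same is true of $\sigma^*$, which is the sum map $X\oplus Y\to\cP$.

In the symmetric case let $\pi$ be the idempotent $(1-\eps S)/2$. Lemma \ref{l:free} gives a projective resolution $0\to A\to\pi A\to W\to0$, in which $z\mapsto\pi P(T)z$. Here $\Hom_A(\pi A,\cP)$ is $Y=\{F:F|S=-\eps F\}$, the annihilator of $\cS^\eps$. So we need the kernel and cokernel of $Y\to\cP/X$. They are again $X\cap Y$ and $\cP/(X+Y)$, as are those of $\sigma^*\colon X\to\cP/Y$.
\end{proof}

\begin{prop}
\label{p:module}
The module $W$ is finite-dimensional, and $R$ permutes a basis of $W$ without fixed points. The subspace $W_0$ is isomorphic to $\CC[T]/(P)\oplus\CC[T]/(Q)$ for type $(k,l)$, and to $\CC[T]/(P)$ in the symmetric case. The eigenvalues of $T$ on $W/W_0$ are the numbers $e(\lambda-d/24)$, with $\lambda\in[0,1)$ as in the following table.
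\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|l}
\text{Type}&\dim W&\Tr S&\lambda\\
\hline
(2,2)&6&0&c \text{ and } c+\frac12,\quad c=\frac12\{\frac d4-\Sigma\}\\
(4,1)&6&0&c=\{\frac d4+\frac12-\Sigma\}\\
\text{symmetric}&3&-\eps&c=\{\frac d8+\frac{1-\eps}{4}-\Sigma\}
\end{array}
\]
\end{prop}

\begin{proof}
For type $(2,2)$ write $P=X^2-pX+s$ and $Q=X^2-p'X+s'$, and put $u_j=uR^j$, $v_j=vR^j$ for $j=0,1,2$. Then $uT=v_1$, $uT^{-1}=u_2S$, $vT=u_1$ and $vT^{-1}=v_2S$. The defining relations become
\begin{equation}
\label{eq:rel22}
 u_0S=v_0,\qquad u_2S=(pu_0-v_1)/s,\qquad v_2S=(p'v_0-u_1)/s'.
\end{equation}
Consider a vector space with the six symbols $u_j,v_j$ as a basis, and let $R$ shift the indices. The vectors $u_0,u_2,v_2$ and the three right hand sides of \eqref{eq:rel22} form another basis. So there is a unique involution $S$ that satisfies \eqref{eq:rel22}. As $\Gamma$ is a free product, we obtain a six-dimensional quotient of $W$. On the other hand \eqref{eq:rel22} shows that the span of the $u_j,v_j$ in $W$ is stable under $R$ and $S$. Hence these six elements are a basis of $W$. The involution $S$ has trace $0$ and determinant $-1$, and so $\det T=-1$. The space $W_0$ is $\langle u_0,v_1\rangle\oplus\langle v_0,u_1\rangle$. Modulo $W_0$ we have $u_2T=-v_2/s$ and $v_2T=-u_2/s'$. The two remaining eigenvalues are thus opposite, and $\det T=-1$ determines them.

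For type $(4,1)$ write $P=X^4+p_3X^3+p_2X^2+p_1X+p_0$ and $Q=X-\beta$. Put $v_j=vR^j$ and $w_j=uT^{-1}R^j$. From $S=TR^{-1}$ we get $u=\beta v_2$, and then
\[
 uT^{-2}=w_2S,\qquad uT^{-1}=w_0=\beta v_1S,\qquad uT=v_1,\qquad uT^2=\beta^{-1}w_1.
\]
Therefore
\begin{equation}
\label{eq:rel41}
\begin{gathered}
 v_0S=\beta v_2,\qquad v_1S=\beta^{-1}w_0,\\
 w_2S=-\bigl(p_1w_0+p_2\beta v_2+p_3v_1+\beta^{-1}w_1\bigr)/p_0.
\end{gathered}
\end{equation}
As before, \eqref{eq:rel41} defines an involution of trace $0$ on the space with basis $v_j,w_j$. The same computation shows that $u=\beta v_2$ generates the resulting module and satisfies the relations of $W$. We conclude as before that the $v_j,w_j$ are a basis of $W$ and that $\det T=-1$. Here $W_0=\langle w_0,v_2,v_1,w_1\rangle\oplus\langle v_0\rangle$, and the determinant gives the last eigenvalue.

If $P=Q$, exchanging $u_j$ and $v_j$ is an automorphism of the module \eqref{eq:rel22}. The module of the symmetric map is the quotient in which $v_j=-\eps u_j$, and it has the basis $u_0,u_1,u_2$. The involution $S$ multiplies $u_0$ by $-\eps$ and exchanges $u_2$ with $(pu_0+\eps u_1)/s$. So $\Tr S=-\eps$ and $\det T=\det S=\eps$, while $W_0=\langle u_0,u_1\rangle$.
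\end{proof}

\section{Cohomology on the modular orbifold}
\label{s:cohomology}

Let $\cM$ be the analytic modular orbifold and $\cMbar$ its compactification. Let $\rho\colon\Gamma\to\GL(V)$ be a representation of dimension $n$, and let $L$ be an endomorphism of $V$ with $\rho(T)=e(L)$. There is a vector bundle $\cV_L$ on $\cMbar$ whose sections over $\cM$ are the holomorphic functions $\Phi_0\colon\frakh\to V$ with $\Phi_0(\gamma\tau)=\rho(\gamma)\Phi_0(\tau)$, and whose sections near the cusp are the functions $e(\tau L)h(q)$ with $h$ holomorphic at $0$ (\cite{CF}, Proposition 3.2). Let $\cO(m)$ be the line bundle of modular forms of weight $m$. We need the following facts.

\begin{thm}[\cite{Meier}; \cite{CF}, \S\S 3--6]
\label{t:facts}
\leavevmode
\begin{enumerate}
\item Every vector bundle on $\cMbar$ is a direct sum of line bundles $\cO(m_j)$. One has $h^0(\cO(m))=\dim M_m$ and $h^1(\cO(m))=\dim M_{-10-m}$.
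\item If $\bigoplus_j\cO(m_j)$ agrees with $\cV_L$ over $\cM$, then the $m_j$ are even, the eigenvalues of $\rho(S)$ are the $i^{m_j}$, and those of $\rho(R)$ are the $e(m_j/6)$.
\item $\det\cV_L\cong\cO(-12\Tr L)$.
\item If $\rho(R)$ and $\rho(R^2)$ have trace zero, then
\[
 \chi(\cV_L)=\frac{5n}{12}+\frac{\Tr\rho(S)}{4}-\Tr L.
\]
\end{enumerate}
\end{thm}

Part (2) is stated in \cite{CF} for one extension to the cusp, but it concerns only the fibres at the two elliptic points.

From now on we assume that the eigenvalues of $\rho(T)$ have absolute value one. We take for $L$ the logarithm whose eigenvalues lie in $[-\frac d{24},1-\frac d{24})$. It is a polynomial in $\rho(T)$. We write $\cV=\cV_L$, and we represent a section $\Phi_0$ by the function $\Phi=\eta^d\Phi_0$. Sections over $\cM$ are then the invariants of the right action
\[
 \Phi\cdot\gamma=\rho(\gamma)^{-1}\Phi|\gamma
\]
on the space $\cH$ of holomorphic functions $\frakh\to V$. The eigenvalues of $L+d/24$ lie in $[0,1)$. Hence a $T$-invariant function $\Phi$ extends to a section at the cusp if and only if it grows at most polynomially as $\im\tau\to\infty$ in vertical strips.

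The estimate below is of the kind used by Knopp \cite{Knopp} and by Knopp and Mason \cite{KM}. Let $\cF$ be the standard closed fundamental domain of $\Gamma$.

\begin{lem}
\label{l:growth}
Let $\gamma\mapsto\phi_\gamma$ be a cocycle with values in $\cP\otimes V$, and let $\Psi\colon\frakh\to V$ satisfy $\Psi\cdot\gamma-\Psi=\phi_\gamma$ for all $\gamma$. If $\Psi=O(H^C)$ on $\cF$ for some $C$, then $\Psi$ is moderate.
\end{lem}

\begin{proof}
The letter $C$ denotes constants independent of $\gamma$ and $\tau$, and $\|\gamma\|$ is the Hilbert--Schmidt norm. We have $H(gi)=\|g\|^2$ for $g\in\PSL_2(\RR)$, so $H(\gamma\tau)\leq\|\gamma\|^2H(\tau)$. Also $\im\tau$ and its reciprocal are at most $H(\tau)$.

The Euclidean algorithm with least absolute remainders writes
\[
 \gamma=T^{n_0}ST^{n_1}\cdots ST^{n_r},\qquad \prod_{i=0}^r(2+|n_i|)\leq C\|\gamma\|^C.
\]
Indeed the remainders are at least halved at each step, so $r=O(\log\|\gamma\|)$ and the product over $i<r$ telescopes up to a factor $C^r$. The last exponent is then bounded by solving for $T^{n_r}$. By hypothesis $\|\rho(T^m)\|\leq C(2+|m|)^C$. It follows that
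\begin{equation}
\label{eq:rho}
 \|\rho(\gamma)^{\pm1}\|\leq C\|\gamma\|^C.
\end{equation}
The cocycle identity writes $\phi_\gamma$ as a sum of $r+\sum|n_i|$ terms $\phi_s\cdot\delta$. Here $s\in\{S,T^{\pm1}\}$, and $\delta$ is a final segment of the word above, so that $\|\delta\|\leq C\|\gamma\|^C$. Hence $|\phi_\gamma(\tau)|\leq C\|\gamma\|^CH(\tau)^C$.

Given $\tau\in\frakh$, write $\tau=\gamma\tau_0$ with $\tau_0\in\cF$. Then $H(\tau_0)\leq3\im\tau_0\leq3H(\tau)$ and $\|\gamma\|^2\leq H(\tau)H(\tau_0)$. The identity $(\Psi\cdot\gamma)(\tau_0)=\Psi(\tau_0)+\phi_\gamma(\tau_0)$ now bounds $\Psi(\tau)$ by $CH(\tau)^C$.
\end{proof}

\begin{thm}
\label{t:comparison}
For $i=0,1$ there is an isomorphism $H^i(\Gamma,\cP\otimes V)\cong H^i(\cMbar,\cV)$.
\end{thm}

\begin{proof}
The case $i=0$ is Lemma \ref{l:growth} with $\phi=0$.

The coarse space of $\cM$ is the $j$-line. Since it and $\frakh$ are Stein, we have $H^1(\Gamma,\cH)=H^1(\cM,\cV)=0$. Let $\cA$ be the space of $T$-invariant holomorphic functions from $\{\im\tau>1\}$ to $V$, and let $\cA_0$ consist of those that extend to the cusp. Covering $\cMbar$ by $\cM$ and a disk around the cusp gives
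\[
 H^1(\cMbar,\cV)=\cA/(\cA_0+\cH^\Gamma).
\]
Let $\phi$ be a cocycle with values in $\cP\otimes V$. Choose $\Psi\in\cH$ with $\Psi\cdot\gamma-\Psi=\phi_\gamma$ for all $\gamma$. Triangularizing $\rho(T)$ and applying Lemma \ref{l:division} with $k=1$, we also find $G\in\cP\otimes V$ with $G\cdot T-G=\phi_T$. Then $\Psi-G\in\cA$. Its class in $H^1(\cMbar,\cV)$ does not depend on the choices, and it is zero if $\phi$ is a coboundary. This defines a linear map $H^1(\Gamma,\cP\otimes V)\to H^1(\cMbar,\cV)$.

Suppose that the class of $\Psi-G$ is zero. After changing $\Psi$ by an element of $\cH^\Gamma$ we have $\Psi-G\in\cA_0$. Then $\Psi$ grows polynomially on $\cF$, so $\Psi\in\cP\otimes V$ by Lemma \ref{l:growth}. Thus $\phi$ is a coboundary, and the map is injective.

For surjectivity take $h\in\cA$. Let $\psi$ be a smooth function of $\im\tau$ that is $0$ for $\im\tau\leq2$ and $1$ for $\im\tau\geq3$. The locally finite sum
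\[
 B=\sum_{\gamma\in\langle T\rangle\backslash\Gamma}(\psi h)\cdot\gamma
\]
is $\Gamma$-invariant and equals $h$ for $\im\tau\geq3$. Its derivative $\partial B/\partial\bar\tau$ is bounded on $\cF$. By \eqref{eq:rho} and the last paragraph of the proof of Lemma \ref{l:growth}, this derivative is moderate. Pass to the unit disk by $z=(\tau-i)/(\tau+i)$, so that $1-|z|^2=4/(H+2)$. Then $\omega=\partial B/\partial\bar z$ is $O((1-|z|)^{-m})$ for some positive integer $m$. The function
\[
 B_1(z)=\frac1\pi\int_{|\zeta|<1}\left(\frac{1-|\zeta|^2}{1-\bar\zeta z}\right)^m\frac{\omega(\zeta)}{z-\zeta}\,d\mathrm{Area}(\zeta)
\]
is $O((1-|z|)^{-m})$. It satisfies $\partial B_1/\partial\bar z=\omega$, because the first factor of the integrand is holomorphic in $z$ and equals $1$ at $z=\zeta$. So $\Psi=B-B_1$ is holomorphic, and $\Psi\cdot\gamma-\Psi=B_1-B_1\cdot\gamma$ is a cocycle with values in $\cP\otimes V$. With $G$ as above, $\Psi-G-h$ equals $-B_1-G$ for $\im\tau\geq3$, and so it lies in $\cA_0$. This cocycle therefore maps to the class of $h$.
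\end{proof}

\section{Index formulae}
\label{s:index}

Let $\sigma$ be a sampling map with module $W$. Let $V$ be the dual space of $W$, with the action $(\rho(\gamma)\xi)(w)=\xi(w\gamma)$. By Proposition \ref{p:module} the eigenvalues of $\rho(T)$ have absolute value one, so Section \ref{s:cohomology} provides a bundle $\cV$. This bundle sees only the fractional parts $\{\ba\}$, $\{\bb\}$ of the shifts. The integer parts give a modification at the cusp.

A section of $\cV$ near the cusp is a $T$-equivariant linear map $\Phi$ from $W$ to the holomorphic functions on some half-plane $\im\tau>Y$ that grow at most polynomially in vertical strips. Since $\Phi(u)|P(T)=0$, the function $\Phi(u)$ is a convergent series of the form \eqref{eq:series}, indexed by $\Lambda(\{\ba\})\supseteq\Lambda(\ba)$. The same applies to $\Phi(v)$ and $\bb$.

\begin{dfn}
The \emph{bundle} of $\sigma$ is the subsheaf $\cE\subseteq\cV$ that equals $\cV$ over $\cM$ and is cut out at the cusp by the following conditions: the series $\Phi(u)$ is supported on $\Lambda(\ba)$ and, for type $(k,l)$, the series $\Phi(v)$ is supported on $\Lambda(\bb)$.
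\end{dfn}

These conditions are preserved by multiplication by holomorphic functions of $q$, because $\mu(t+1)\geq\mu(t)$. They are also preserved by $d/d\tau$. Their number is the sum $\ell$ of the integer parts of the shifts. They are independent: as $L$ is a polynomial in $\rho(T)$, every $T$-equivariant map of the above kind on $W_0$ extends to $W$, and by Proposition \ref{p:module} the series defining such a map can be chosen freely. So $\cE$ is a vector bundle of colength $\ell$ in $\cV$. The ideal sheaf of the cusp is $\cO(-12)$, and hence
\begin{equation}
\label{eq:modify}
 \chi(\cE)=\chi(\cV)-\ell,\qquad \det\cE\cong\cO(-12\Tr L-12\ell).
\end{equation}

\begin{thm}[Index formula]
\label{t:index}
Every sampling map $\sigma$ has closed range, and
\[
 \dim\coker\sigma=h^0(\cE),\qquad \dim\ker\sigma=h^1(\cE).
\]
The difference $N=\dim\coker\sigma-\dim\ker\sigma$ is
\[
 N=\begin{cases}
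 2+\lfloor\frac d4-\Sigma\rfloor&\text{for type }(2,2),\\[2pt]
 2+\lfloor\frac d4+\frac12-\Sigma\rfloor&\text{for type }(4,1),\\[2pt]
 1+\lfloor\frac d8+\frac{1-\eps}4-\Sigma\rfloor&\text{for a symmetric map of sign }\eps.
 \end{cases}
\]
\end{thm}

\begin{proof}
Suppose first that the shifts lie in $[0,1)$, so that $\cE=\cV$. We have $\Ext^i_A(W,\cP)=H^i(\Gamma,\cP\otimes V)$. So Proposition \ref{p:ext} and Theorem \ref{t:comparison} give
\[
 \ker\sigma^*\cong H^0(\cE),\qquad\coker\sigma^*\cong H^1(\cE).
\]
Both spaces are finite-dimensional. Adjoin to $\sigma$ finitely many continuous functionals that span $\coker\sigma^*$. The enlarged map has surjective transpose, and hence closed range by the closed range theorem for Fr\'echet spaces. Deleting finitely many coordinates preserves closedness, so $\sigma$ has closed range. It follows that $\ker\sigma^*$ and $\coker\sigma^*$ are the duals of $\coker\sigma$ and $\ker\sigma$. Thus $N=\chi(\cV)$, which we compute from Theorem \ref{t:facts}(4) and Proposition \ref{p:module}. In the three cases it is
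\[
 \tfrac52+\tfrac d4-\Sigma-(2c+\tfrac12),\qquad \tfrac52+\tfrac d4-\Sigma-c,\qquad \tfrac{5-\eps}4+\tfrac d8-\Sigma-c,
\]
and these are the stated values.

In general, $\sigma$ is obtained by deleting $\ell$ coordinates from the sampling map $\sigma_0$ whose shifts are the fractional parts. So it has closed range, and $N=\chi(\cV)-\ell=\chi(\cE)$, in agreement with the stated formulae. The kernel of $\sigma^*$ consists of the elements of $\ker\sigma_0^*=H^0(\cV)$ whose $\ell$ deleted coefficients vanish. This space is $H^0(\cE)$. Finally $\dim\ker\sigma=h^0(\cE)-N=h^1(\cE)$.
\end{proof}

\begin{rmk}
\label{r:formula}
An injective sampling map yields an interpolation formula. Its range is closed and of finite codimension, so it has a continuous left inverse. Let $U_{t,j}$ and $\widetilde U_{t,j}$ be the images of the coordinate vectors under such an inverse. Each Schwartz seminorm of these functions grows at most polynomially in $t$, and for every $f\in\cS$
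\[
 f=\sum_{(t,j)\in\Lambda(\ba)}f^{(j)}(t)\,U_{t,j}+\sum_{(t,j)\in\Lambda(\bb)}\widehat f^{\,(j)}(t)\,\widetilde U_{t,j},
\]
with absolute convergence in $\cS$. For a symmetric map, $f$ lies in $\cS^\eps$ and the second sum is absent. The functions in the formula are unique exactly when $\sigma$ is bijective.
\end{rmk}

\section{Splitting types and the interpolation theorems}
\label{s:splitting}

The index does not decide whether $\sigma$ is injective. To separate kernel from cokernel we write
\[
 \cE\cong\cO(m_1)\oplus\cdots\oplus\cO(m_n),\qquad m_1\geq\cdots\geq m_n,
\]
where the $m_j$ are even and $n=\dim W$. By Theorems \ref{t:facts} and \ref{t:index},
\begin{equation}
\label{eq:spread}
 \coker\sigma\neq0\ \Longrightarrow\ m_1\geq0,\qquad\qquad \ker\sigma\neq0\ \Longrightarrow\ m_n\leq-10.
\end{equation}
The following lemma, which adapts an argument of \cite{FM}, shows that so wide a spread is exceptional.

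\begin{lem}
\label{l:gap}
Suppose that $m_r-m_{r+1}>2$. Then $W$ has a submodule $W'$ of codimension $r$ such that $\cE_r=\cO(m_1)\oplus\cdots\oplus\cO(m_r)$ is the sheaf of those sections of $\cE$ that vanish on $W'$.
\end{lem}

\begin{proof}
Differentiating $\Phi_0=\eta^{-d}\Phi$ gives a connection, which in terms of $\Phi$ is
\[
 \Phi\longmapsto q\frac{d\Phi}{dq}-\frac d{24}E_2\Phi.
\]
It preserves the conditions at the cusp, and so it maps $\cE$ to $\cE\otimes\cO(2)$. The induced map $\cE_r\to(\cE/\cE_r)\otimes\cO(2)$ is $\cO$-linear. Its matrix entries are modular forms of the negative weights $m_j+2-m_i$ with $i\leq r<j$, and so it is zero. The pullback of $\cE_r$ to $\frakh$ is therefore a constant subspace of $V$, and this subspace is stable under $\Gamma$. Let $W'$ be its annihilator. The description of $\cE_r$ holds at the cusp as well, since $\cE_r$ is a direct summand.
\end{proof}

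Consider a symmetric map with shifts $a\leq b$. Some elements of $\ker\sigma^*$ come from scalar modular forms. Put $m=d/2-12a$, and define
\[
 \nu=\begin{cases}\dim M_m&\text{if $m$ is an even integer and } i^m=-\eps,\\ 0&\text{otherwise.}\end{cases}
\]
In the first case, for $G\in M_m$ the function $F=\eta^{24a}G$ lies in $\cP(\ba)$ and satisfies $F|S=i^mF=-\eps F$. Hence $\dim\coker\sigma\geq\nu$.

\begin{thm}
\label{t:symmetric}
Let $0\leq a\leq b$, let $\sigma\colon\cS^\eps\to\fraks(a,b)$ be the symmetric sampling map, and put $N=1+\lfloor\frac d8+\frac{1-\eps}4-a-b\rfloor$. Then
\[
 \dim\coker\sigma=\max(N,\nu),\qquad \dim\ker\sigma=\max(0,\nu-N),
\]
unless
\begin{equation}
\label{eq:exception}
 \eps=1,\qquad d\leq3,\qquad a+b=(d+2)/12.
\end{equation}
If \eqref{eq:exception} holds, then the kernel and the cokernel are both one-dimensional.
\end{thm}

\begin{proof}
We know that $h^0(\cE)\geq\max(N,\nu)$, and equality is clear if $h^0(\cE)=0$ or $h^1(\cE)=0$. Suppose that neither vanishes, so that $m_1\geq0$ and $m_3\leq-10$. The eigenvalues of $R$ on $W$ are distinct, so the $m_j$ are distinct modulo $6$ by Theorem \ref{t:facts}(2). By \eqref{eq:modify},
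\begin{equation}
\label{eq:sum}
 m_1+m_2+m_3=\tfrac{3d}2-12(a+b+c).
\end{equation}

We first work out what Lemma \ref{l:gap} says. If $m_1-m_2>2$, then $W/W'$ is a line spanned by $u$. On it $S$ acts by $-\eps$, and $T$ acts by a root of $P$. Write this root as $e(a'-d/24)$, where $a'\in\{a,b\}$ is as small as possible. The sections of $\cE_1$ at the cusp are those with $\Phi(u)\in q^{a'}\CC\{q\}$. So Theorem \ref{t:facts} gives
\begin{equation}
\label{eq:first}
 m_1=\tfrac d2-12a',\qquad i^{m_1}=-\eps.
\end{equation}
If $m_2-m_3>2$, then $W/W'$ has dimension two. In it $u$ and $uT$ are independent, since otherwise the generator $u$ would span a submodule. So $W=W_0\oplus W'$, and $T$ acts on $W'$ by $e(c-d/24)$. The conditions defining $\cE$ involve only $W_0$. Restriction to $W'$ therefore identifies $\cE/\cE_2$ with the line bundle of exponent $c-d/24$, and
\begin{equation}
\label{eq:last}
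 m_3=\tfrac d2-12c.
\end{equation}

Suppose that $m_2-m_3=2$. Then $m_2\leq-8$, so \eqref{eq:first} holds. If $a'$ were equal to $b$, then \eqref{eq:sum} would give
\[
 m_2+m_3=d-12(a+c)\geq m_1+\tfrac d2-12c>-12,
\]
whereas $m_2+m_3\leq-18$. Hence $a'=a$, and $h^0(\cE)=\dim M_{m_1}=\nu$, as required.

Suppose instead that $m_2-m_3>2$. Since $c<1$, equation \eqref{eq:last} forces $m_3=-10$ and $d\leq3$. Consequently $m_2\geq-6$, the residues of $m_1$ and $m_2$ modulo $6$ are $0$ and $4$ in some order, and
\[
 m_1+m_2=d-12(a+b)\leq3.
\]
If $m_1-m_2>2$, then \eqref{eq:first} gives $m_1\leq3/2$, so $m_1=0$ and $m_2\in\{-4,-6\}$. Neither value is $4$ modulo $6$. Hence $m_1-m_2=2$, and the only possibility is $(m_1,m_2,m_3)=(0,-2,-10)$. This gives $h^0(\cE)=h^1(\cE)=1$ and $a+b=(d+2)/12$. By \eqref{eq:sum} it also gives $a+b+c=d/8+1$, so $\eps=1$. Thus \eqref{eq:exception} holds.

Finally assume \eqref{eq:exception}. Then $N=\nu=0$, so by what we have shown it is enough to prove that $h^0(\cE)\neq0$. Put $\theta=q\,d/dq$ and consider the equation
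\[
 \theta^2F_0-\tfrac16E_2\,\theta F_0+(a-\tfrac d{24})(b-\tfrac d{24})E_4F_0=0.
\]
Its space of solutions on $\frakh$ is stable under composition with $\Gamma$. Its exponents at the cusp are $a-d/24$ and $b-d/24$, since these numbers have sum $1/6$. So for each solution $F_0$, the function $F=\eta^dF_0$ is annihilated by $P(T)$ and grows at most polynomially on $\cF$. Lemma \ref{l:growth}, applied to a basis of solutions, shows that $F\in\cP$, and then $F\in\cP(\ba)$ by Lemma \ref{l:division}. The map $S$ fixes $i$ and has derivative $-1$ there. Hence the solution with $F_0(i)=0$ and $F_0'(i)=1$ satisfies $F|S=-F$, and it gives a nonzero element of $\ker\sigma^*$.
\end{proof}

\begin{cor}
\label{c:maximalrank}
Suppose that \eqref{eq:exception} does not hold, and that $b\leq(d+6)/12$ or $a>d/24$. (One of these inequalities holds whenever $b-a\leq1/2$.) Then the symmetric sampling map is injective if $N\geq0$ and surjective if $N\leq0$.
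\end{cor}

\begin{proof}
We must show that $\nu>0$ implies $\nu\leq N$. If $\nu>0$ then $a\leq d/24$, so $b\leq(d+6)/12$. The classical formula for $\dim M_m$ gives
\[
 \nu=1+\Bigl\lfloor\frac d{24}-a-\frac{1+\eps}4\Bigr\rfloor\leq1+\Bigl\lfloor\frac d8+\frac{1-\eps}4-a-b\Bigr\rfloor=N.\qedhere
\]
\end{proof}

\begin{thm}[Interpolation with first derivatives]
\label{t:main}
Let $d\geq1$ and $n_0\geq0$ be integers, and put $N=\lfloor d/4\rfloor+2-4n_0$. Consider the map
\[
 f\longmapsto\bigl(f(n),\,f'(n),\,\widehat f(n),\,\widehat f\,'(n)\bigr)_{n\geq n_0}
\]
from $\cS$ to the space of quadruples of rapidly decreasing sequences.
\begin{enumerate}
\item If $d\geq16n_0-8$, it is an isomorphism onto a closed subspace of codimension $N$.
\item If $d<16n_0-8$, it is surjective and its kernel has dimension $-N>0$.
\end{enumerate}
\end{thm}

\begin{proof}
After a linear change of coordinates in the target, the map is the direct sum of the two symmetric maps with $a=b=n_0$. Condition \eqref{eq:exception} fails because $a+b$ is an integer. The two indices are
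\[
 N_+=1+\lfloor d/8\rfloor-2n_0,\qquad N_-=1+\lfloor d/8+1/2\rfloor-2n_0.
\]
They satisfy $N_++N_-=N$ and $N_--N_+\in\{0,1\}$. If $d\geq16n_0-8$, both are nonnegative. Otherwise $N_+<0$ and $N_-\leq0$. Now apply Corollary \ref{c:maximalrank}.
\end{proof}

The passage from radial functions in all dimensions to arbitrary functions is due to Stoller \cite{Stoller}.

\begin{cor}
\label{c:spheres}
Let $n_0\geq1$ and $d\geq16n_0-8$. Let $f$ be a Schwartz function on $\RR^d$, not necessarily radial. If $f$, $\widehat f$ and their radial derivatives vanish on all the spheres $|x|=\sqrt{2n}$ with $n\geq n_0$, then $f=0$.
\end{cor}

\begin{proof}
For a homogeneous harmonic polynomial $Y$ of degree $m$, let $f_Y$ be the function whose value at radius $r$ is $r^{-m}\int_{|\omega|=1}f(r\omega)Y(\omega)\,d\omega$. It is a radial Schwartz function on $\RR^{d+2m}$, with Fourier transform $i^m(\widehat f\,)_Y$ (\cite{Stoller}, \S 2). Theorem \ref{t:main} in dimension $d+2m$ shows that $f_Y=0$. Since the spherical harmonics are complete, $f=0$.
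\end{proof}

We turn to the bundles of rank six.

\begin{thm}[Interpolation with third derivatives]
\label{t:third}
For every $d\geq1$, the map
\[
 f\longmapsto\bigl(f(n),\,f'(n),\,f''(n),\,f'''(n),\,\widehat f(n)\bigr)_{n\geq0}
\]
is an isomorphism from $\cS$ onto a closed subspace of codimension $\lfloor(d+10)/4\rfloor$ in the space of quintuples of rapidly decreasing sequences.
\end{thm}

\begin{proof}
This is the sampling map of type $(4,1)$ with all shifts zero. By Theorem \ref{t:index} we need only prove that it is injective. Here $\cE=\cV$, and the eigenvalues of $L+d/24$ are $0,0,0,0,0$ and $c\leq3/4$.

Suppose that $m_6\leq-10$. Let $r$ be the largest index with $m_r-m_{r+1}>2$, or $r=0$ if there is none, and put $s=6-r$. Consecutive terms of $m_{r+1},\ldots,m_6$ differ by at most $2$, so
\[
 m_{r+1}+\cdots+m_6\leq\sum_{j=0}^{s-1}(-10+2j)=-s(11-s)\leq-10.
\]
By Lemma \ref{l:gap}, and because $L$ is a polynomial in $\rho(T)$, the quotient $\cE/\cE_r$ is the bundle that Section \ref{s:cohomology} attaches to a quotient of $\rho$ of dimension $s$. Theorem \ref{t:facts}(3) then gives
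\[
 m_{r+1}+\cdots+m_6\geq\tfrac{sd}2-12c>-9.
\]
This is a contradiction. So $m_6>-10$, and the map is injective by \eqref{eq:spread}.
\end{proof}

\begin{thm}
\label{t:generic}
Let $\sigma$ have type $(2,2)$ or $(4,1)$, and suppose that its shifts together with $1$ are linearly independent over $\QQ$. Then $\sigma$ is injective if $N>0$ and surjective if $N<0$. If $N=0$, its kernel has dimension at most one.
\end{thm}

\begin{proof}
Every character of $\Gamma$ has finite order, so the determinant of $T$ on a submodule of $W$ is a root of unity. Up to roots of unity, the eigenvalues of $T$ on $W$ are the $e(a_i)$ and $e(b_j)$, together with $e(-\Sigma/2)$ twice for type $(2,2)$, or $e(-\Sigma)$ once for type $(4,1)$. By the hypothesis, no product of a nonempty proper subfamily of these is a root of unity. Hence $W$ is irreducible, and Lemma \ref{l:gap} gives $m_r-m_{r+1}\leq2$ for all $r$. If the kernel and cokernel are both nonzero, then \eqref{eq:spread} forces $(m_1,\ldots,m_6)=(0,-2,\ldots,-10)$. In that case $h^0(\cE)=h^1(\cE)=1$ and $N=0$.
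\end{proof}

\section{Examples}
\label{s:examples}

\begin{ex}
The map of Theorem \ref{t:main} is bijective exactly when $16n_0-8\leq d\leq16n_0-5$. For $n_0=1$ these are the dimensions $8$ to $11$, and for $n_0=2$ they are $24$ to $27$. The first entry of each list is a theorem of \cite{CKMRV}.

In the other dimensions the redundancy can be removed on each eigenspace separately. Put $K=1+\lfloor\frac d8+\frac{1-\eps}4\rfloor$, $a=\lfloor K/2\rfloor$ and $b=\lceil K/2\rceil$. Then
\[
 f\longmapsto\bigl((f(n))_{n\geq a},\,(f'(n))_{n\geq b}\bigr)
\]
is an isomorphism from $\cS^\eps$ onto the space of pairs of rapidly decreasing sequences. Indeed $N=0$, so Corollary \ref{c:maximalrank} applies unless $a\leq d/24$ and $b>(d+6)/12$. Since $b\leq a+1$, these two inequalities force $a=0$ and $d<6$. Then $\nu=0$, and Theorem \ref{t:symmetric} applies directly.
\end{ex}

\begin{ex}
Let $0\leq b-a\leq1/2$, and sample both $f$ and $\widehat f$ with the shifts $(a,b)$. By Corollary \ref{c:maximalrank}, the resulting map on $\cS$ is bijective if and only if
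\[
 \tfrac d8+\tfrac12<a+b\leq\tfrac d8+1.
\]
So values at the radii $\sqrt{n+s}$, $n\geq0$, give an isomorphism precisely for $d/8<s\leq d/8+1/2$. Values and first derivatives at the radii $\sqrt{2n+s}$ give an isomorphism precisely for $d/8+1/2<s\leq d/8+1$. The right endpoint of the second interval is the set of nodes used in \cite{HMR}. For $d=1$ and $(a,b)=(0,1/2)$ we find $N_+=0$ and $N_-=1$. This is the theorem of \cite{RV}, the single relation being Poisson summation.
\end{ex}

\begin{ex}
The exception \eqref{eq:exception} can be seen explicitly for $d=1$ and $(a,b)=(0,1/4)$. Poisson summation for the lattice $\sqrt2\,\ZZ$ involves only the nodes $t=n^2/4$, and it supplies the relation on $\cS^+$. Theorem \ref{t:symmetric} then says that, up to a scalar, exactly one nonzero even Schwartz function equals its Fourier transform and vanishes at all the points $x=\sqrt{2n}$ and $x=\sqrt{2n+1/2}$. That function is
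\[
 x\longmapsto\frac{\cos\pi x^2+\sin\pi x^2-1}{\cosh\pi x}.
\]
Its zeros are visible, and its self-duality follows from integrals of Ramanujan \cite{Ramanujan}.
\end{ex}

\begin{ex}
For $d=4$ the data in Theorem \ref{t:third} satisfy three independent relations. One of them comes from $E_4=\sum_{n\geq 0}c_nq^n$. In this dimension $E_4|S=-\tau^2E_4$, and so every radial Schwartz function on $\RR^4$ satisfies
\[
 \sum_{n\geq0}c_n\widehat f(n)=\frac1{4\pi^2}\sum_{n\geq0}c_nf''(n).
\]
\end{ex}

\end{document}
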